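\documentclass[journal,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\iU}{\mathcal U}
\newcommand{\iX}{\mathcal X}
\newcommand{\iY}{\mathcal Y}
\newcommand{\iZ}{\mathcal Z}
\newcommand{\iV}{\mathcal V}
\newcommand{\EE}{\mathbb E}
\newcommand{\vm}{\mathbf m}
\newcommand{\vt}{\mathbf t}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vX}{\mathbf X}
\newcommand{\vY}{\mathbf Y}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\DD}{D}

\title{A Short Proof of the Random Access Error Exponent Theorem for Multiple Access Channels}
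\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farkas and K\'oi showed that two senders, each choosing privately from a library of constant composition codebooks, can attain the Liu--Hughes error exponent with every codebook pair over an unknown multiple access channel, while the receiver detects collisions. A short proof of the full theorem is given. One expectation bound takes the place of the packing lemma, and both the error exponent and collision detection follow from it by Markov's inequality.
\end{abstract}

\begin{IEEEkeywords}
random access, multiple access, error exponent, collision detection, universal decoding
\end{IEEEkeywords}

\section{Introduction}

This paper gives a new proof of the main theorem of Farkas and K\'oi \cite[Theorem 1]{FK}, on a random access model that goes back to Luo, Ephremides \cite{LE} and Wang, Luo \cite{WL}. Two senders share a discrete memoryless multiple access channel (MAC), and each picks a codebook from its own library without announcing the choice. The theorem provides libraries and a decoder, all independent of the channel, with which every codebook pair attains the error exponent of Liu and Hughes \cite{LH}. If the chosen rates are too high, a collision is reported with probability tending to $1$. This extends a theorem of Csisz\'ar \cite{Cs} for one sender, and the source-channel coding exponents in \cite{FK} are deduced from it.

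The proof in \cite{FK}, the only one we know, builds on Nazari, Anastasopoulos and Pradhan \cite{NAP}. It establishes four families of packing inequalities, sorts the error events by joint types of up to six sequences, and estimates eight auxiliary exponents. Here these steps are replaced by the study of one random variable $\Lambda$. It is a product of two factors: the first measures how atypical the transmission is, the second how strong the competing messages are. The first factor cancels the channel from the expectation of $\Lambda$, so a single random selection makes this expectation subexponential for all channels at once. Either kind of error forces $\Lambda$ to be large, and Markov's inequality finishes the proof.

Several ingredients are borrowed. The closest earlier argument is that of Merhav \cite{Me}, who decodes over a MAC by the minimum of three rate-penalized metrics, and who bounds pairwise error probabilities through a Kraft-type inequality. His results concern the average over a random code, with one codebook per sender and no collision detection. For the use of exponential moments of empirical information quantities, see also Lomnitz and Feder \cite{LF}. Replacing an unknown distribution by its maximum likelihood envelope is Shtarkov's device \cite{Sh}. From \cite{FK} we keep the three threshold tests and the use of continuity and Pinsker's inequality in collision detection. The contribution of the present paper is Lemma \ref{lem}, together with the observation that it yields both parts of the theorem.

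Among recent papers, Elkayam and Feder \cite{EF1} develop universal decoding for one sender, with an erasure option, from a Kraft-type inequality. They obtain a deterministic code by a union bound over subexponentially many channels, and reach a continuum of channels by the change of measure of Feder and Lapidoth \cite{FL}. No such approximation is needed below. Their companion paper \cite{EF2} gives one-shot bounds for MACs with a given decoding metric.

\section{Notation}

We keep to the notation of \cite{FK}. The alphabets $\iU,\iX,\iY,\iZ$ are finite, logarithms are binary, $[M]=\{1,\dots,M\}$ and $|t|^+=\max(t,0)$. Boldface $\vu,\vx,\vy,\vz$ stand for sequences of length $n$ over these alphabets. Joint types are written $P_{(\vu,\vx)}$ etc., and $T^n_{P_{X|U}}(\vu)$ is the set of $\vx$ with $P_{(\vu,\vx)}=P_{\vu}P_{X|U}$. In $\HH_V$ and $\I_V$ the subscript names the underlying distribution. An information quantity whose arguments are sequences is evaluated at their joint type. Multi-information is
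\begin{align}
\I(X\wedge Y\wedge Z|U)&\triangleq \HH(X|U)+\HH(Y|U)+\HH(Z|U)-\HH(X,Y,Z|U)\notag\\
&=\I(X\wedge Y,Z|U)+\I(Y\wedge Z|U). \label{multi}
\end{align}
For a MAC $W:\iX\times\iY\to\iZ$, the pentagon $C[W,P_U,P_{X|U},P_{Y|U}]$ consists of the nonnegative pairs $(R_1,R_2)$ with
\begin{equation}\label{pentagon}
R_1\le \I(X\wedge Z|U,Y),\quad R_2\le \I(Y\wedge Z|U,X),\quad R_1+R_2\le \I(X,Y\wedge Z|U),
\end{equation}
computed under $P_UP_{X|U}P_{Y|U}W$. Its interior is taken relative to the nonnegative quadrant.

Put $p\triangleq(n+1)^{|\iU||\iX||\iY||\iZ|}$. We need the following textbook facts \cite[Chapters 2 and 3]{CK}. Let $\vt$ be one of $\vx,\vy,\vz$, and let $\vv$ be a fixed tuple formed from the other three of $\vu,\vx,\vy,\vz$ or some of them. The possible $\vt$ fall into at most $p$ classes according to their joint type with $\vv$, and
\begin{equation}\label{size}
p^{-1}2^{n\HH(\vt|\vv)}\le|\text{class of }\vt|\le 2^{n\HH(\vt|\vv)}.
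\end{equation}
Further,
\begin{gather}
W^n(\vz|\vx,\vy)=2^{-n[\DD(V_{Z|UXY}\|W|V_{UXY})+\HH(\vz|\vu,\vx,\vy)]}\quad\text{for }V=P_{(\vu,\vx,\vy,\vz)},\label{prob}\\
\|V-P\|^2\le 2\DD(V\|P)\quad\text{(Pinsker's inequality)},\label{pinsker}
\end{gather}
where $\|\cdot\|$ is the $\ell_1$ norm.

By (\ref{size}), each class contributes at most $1$ to the following sum, whence
\begin{equation}\label{kraft}
\sum_{\vt}2^{-n\HH(\vt|\vv)}\le p.
\end{equation}
If $\vX$ is uniform on a nonempty class $T=T^n_{P_{X|U}}(\vu)$ and $\vv$ is a fixed $\vy$ or $(\vy,\vz)$, then (\ref{size}) and (\ref{kraft}) give
\begin{equation}\label{moment}
\EE\,2^{n\I(\vX\wedge\vv|\vu)}=\sum_{\vx\in T}\frac{2^{n\HH(\vx|\vu)}}{|T|}\,2^{-n\HH(\vx|\vu,\vv)}\le p^2.
\end{equation}
The same bound holds for $\vY$ uniform on $T^n_{P_{Y|U}}(\vu)$, with $\vv$ a fixed $\vz$ or $(\vx,\vz)$.

\section{Random Access with Collision Detection}

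We first recall the model of \cite{FK}.

\begin{Def}\label{library}
The \emph{parameters} at length $n$ are a sequence $\vu\in\iU^n$ of type $P_U$, positive integers $M_1,M_2$, and, for $i\in[M_1]$ and $j\in[M_2]$, rates $R_1^i,R_2^j\ge0$ and conditional types $P^i_{X|U},P^j_{Y|U}$ given $\vu$. A \emph{codebook library pair} with these parameters is a choice of codewords, not necessarily distinct,
\[
\vx^i_a\in T^n_{P^i_{X|U}}(\vu),\quad a\in[N_1^i],\qquad\quad
\vy^j_b\in T^n_{P^j_{Y|U}}(\vu),\quad b\in[N_2^j],
\]
for all $i$ and $j$, where $N_1^i=\lfloor2^{nR_1^i}\rfloor$ and $N_2^j=\lfloor2^{nR_2^j}\rfloor$.
\end{Def}

A quadruple $\vm=(i,a,j,b)$ is called a \emph{message}. A decoder maps each $\vz\in\iZ^n$ to a message or to ``collision''.

\begin{Def}\label{errors}
In a \emph{transmission with codebooks $(i,j)$}, the indices $a\in[N_1^i]$ and $b\in[N_2^j]$ are independent and uniform, $\vm=(i,a,j,b)$, and $\vz$ is drawn from $W^n(\cdot|\vx^i_a,\vy^j_b)$. The probability that the decoder's output differs from $\vm$ is $Err_d(i,j)$. The probability that it differs from ``collision'' is $Err_c(i,j)$.
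\end{Def}

For a distribution $V$ on $\iU\times\iX\times\iY\times\iZ$, define three \emph{margins}:
\begin{equation}\label{margins}
\begin{aligned}
S^{i,j}_1(V)&\triangleq\I_V(X\wedge Y,Z|U)-R_1^i,\\
S^{i,j}_2(V)&\triangleq\I_V(Y\wedge X,Z|U)-R_2^j,\\
S^{i,j}_3(V)&\triangleq\I_V(X\wedge Y\wedge Z|U)-R_1^i-R_2^j.
\end{aligned}
\end{equation}
Let $\iV^{i,j}$ be the set of $V$ with $V_{UX}=P_UP^i_{X|U}$ and $V_{UY}=P_UP^j_{Y|U}$. The Liu--Hughes exponent $\mathcal E_{LH}(R_1^i,R_2^j,W,P_U,P^i_{X|U},P^j_{Y|U})$ is
\begin{equation}\label{LH}
\mathcal E^{i,j}_{LH}\triangleq\min_{\beta\in\{1,2,3\}}\ \min_{V\in\iV^{i,j}}
\Big[\DD(V_{Z|UXY}\|W|V_{UXY})+\I_V(X\wedge Y|U)+|S^{i,j}_\beta(V)|^+\Big].
\end{equation}

\begin{Thm}[Farkas and K\'oi \cite{FK}]\label{thm}
Fix the alphabets, and suppose that parameters as in Definition \ref{library} are given for every $n$, with $\frac1n\log M_1\to0$ and $\frac1n\log M_2\to0$. There is a sequence $\delta_n\to0$, depending only on the alphabet sizes and on $M_1,M_2$, and for every $n$ there are a codebook library pair and a decoder, such that the following hold for every MAC $W$ and every $(i,j)\in[M_1]\times[M_2]$.
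\begin{itemize}
\item[(i)] $Err_d(i,j)\le2^{-n(\mathcal E^{i,j}_{LH}-\delta_n)}$.
\item[(ii)] $Err_c(i,j)<\delta_n$, unless $(R_1^i,R_2^j)$ lies in the interior of $C[W,P_U,P^i_{X|U},P^j_{Y|U}]$.
\end{itemize}
\end{Thm}

Write $P^{i,j}\triangleq P_UP^i_{X|U}P^j_{Y|U}W$ and $S^{i,j}\triangleq\min(S_1^{i,j},S_2^{i,j},S_3^{i,j})$. For $V\in\iV^{i,j}$, the chain rule for divergence gives
\begin{equation}\label{chain}
\DD(V\|P^{i,j})=\DD(V_{Z|UXY}\|W|V_{UXY})+\I_V(X\wedge Y|U).
\end{equation}
Exchanging the two minima in (\ref{LH}), we therefore have
\begin{equation}\label{LH2}
\mathcal E^{i,j}_{LH}=\min_{V\in\iV^{i,j}}\big[\DD(V\|P^{i,j})+|S^{i,j}(V)|^+\big].
\end{equation}

Given a library pair, a message $\vm=(i,a,j,b)$ and an output $\vz$, let $V^{\vm,\vz}\in\iV^{i,j}$ be the joint type of $(\vu,\vx^i_a,\vy^j_b,\vz)$. The \emph{score} of $\vm$ and the \emph{weight of its competitors} are
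\begin{equation}\label{score}
s(\vm,\vz)\triangleq S^{i,j}(V^{\vm,\vz}),\qquad
G(\vm,\vz)\triangleq1+\sum_{\vm'\ne\vm}2^{ns(\vm',\vz)},
\end{equation}
where $\vm'$ runs over the messages of all codebook pairs. Neither quantity depends on $W$. The following lemma supplies the library pair for Theorem \ref{thm}.

\begin{Lem}\label{lem}
Let $L_n\triangleq4(M_1M_2)^2p^7$. There is a codebook library pair such that, for every $W$ and every $(i,j)$, the random variable
\[
\Lambda\triangleq2^{n\DD(V^{\vm,\vz}\|P^{i,j})}\,G(\vm,\vz)
\]
has expectation at most $L_n$ in a transmission with codebooks $(i,j)$.
\end{Lem}

\begin{IEEEproof}
If $W^n(\vz|\vx^i_a,\vy^j_b)>0$, then by (\ref{prob}) and (\ref{chain})
\[
W^n(\vz|\vx^i_a,\vy^j_b)\,2^{n\DD(V^{\vm,\vz}\|P^{i,j})}
=2^{n\I(\vx^i_a\wedge\vy^j_b|\vu)}\,2^{-n\HH(\vz|\vu,\vx^i_a,\vy^j_b)}.
\]
So, whatever $W$ is, the expectation of $\Lambda$ is at most
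\begin{equation}\label{Phi}
\Phi^{i,j}\triangleq\frac1{N_1^iN_2^j}\sum_{a,b}2^{n\I(\vx^i_a\wedge\vy^j_b|\vu)}
\sum_{\vz}2^{-n\HH(\vz|\vu,\vx^i_a,\vy^j_b)}\,G\big((i,a,j,b),\vz\big),
\end{equation}
in which the channel no longer appears.

Draw all codewords $\vX^i_a,\vY^j_b$ independently, each uniformly from its class. Fix $\vm=(i,a,j,b)$ and $\vz$, and condition on $\vX^i_a=\vx$, $\vY^j_b=\vy$. We bound the conditional expectation of $2^{ns(\vm',\vz)}$ for each competitor $\vm'=(k,a',l,b')$, using the margin that matches the way $\vm'$ differs from $\vm$.
\begin{itemize}
\item If $(k,a')\ne(i,a)$ and $(l,b')=(j,b)$, the score is at most the first margin, $\I(\vX^k_{a'}\wedge\vy,\vz|\vu)-R_1^k$. By (\ref{moment}), the expectation is at most $p^2\,2^{-nR_1^k}$.
\item If $(k,a')=(i,a)$ and $(l,b')\ne(j,b)$, the second margin gives $p^2\,2^{-nR_2^l}$ in the same way.
\item If both pairs differ, the score is at most the third margin, which by (\ref{multi}) is
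\[
\I(\vX^k_{a'}\wedge\vY^l_{b'},\vz|\vu)+\I(\vY^l_{b'}\wedge\vz|\vu)-R_1^k-R_2^l.
\]
Applying (\ref{moment}) first to $\vX^k_{a'}$ and then to $\vY^l_{b'}$ gives $p^4\,2^{-n(R_1^k+R_2^l)}$.
\end{itemize}
Since $N_1^k\le2^{nR_1^k}$ and $N_2^l\le2^{nR_2^l}$, the conditional expectation of $G(\vm,\vz)$ is at most
\[
1+M_1p^2+M_2p^2+M_1M_2p^4\le4M_1M_2p^4 .
\]
Insert this in (\ref{Phi}). The remaining sum over $\vz$ is at most $p$ by (\ref{kraft}), and $\EE\,2^{n\I(\vX^i_a\wedge\vY^j_b|\vu)}\le p^2$ by (\ref{moment}). Thus $\EE\,\Phi^{i,j}\le4M_1M_2p^7$, and some realization of the library pair has $\sum_{i,j}\Phi^{i,j}\le L_n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm}]
Let $\omega(t)$ be the largest amount by which any of the three information quantities in (\ref{margins}) can differ between two distributions at $\ell_1$ distance at most $t$. It depends only on $t$ and the alphabet sizes, and by uniform continuity $\omega(t)\to0$ as $t\to0$. Put
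\[
\gamma_n\triangleq\tfrac1n\log(nL_n),\qquad
\eta_n\triangleq\gamma_n+\omega\big(\sqrt{2\gamma_n}\big),\qquad
\delta_n\triangleq\gamma_n+\eta_n .
\]
As $L_n$ is subexponential, all three sequences tend to $0$.

Take the library pair of Lemma \ref{lem}. The decoder outputs the message of highest score if that message is unique and its score exceeds $\eta_n$. Otherwise it outputs ``collision''. Fix $W$ and consider a transmission with codebooks $(i,j)$. Abbreviate $V=V^{\vm,\vz}$, $P=P^{i,j}$, $S=S^{i,j}$ and $G=G(\vm,\vz)$, so that $\Lambda=2^{n\DD(V\|P)}G$. Both factors of $\Lambda$ are at least $1$.

\emph{Part (i).} Suppose that the output is not $\vm$. Then either $S(V)\le\eta_n$, or a competitor has score at least $S(V)$, in which case $G\ge1+2^{nS(V)}$. In both cases $G\ge2^{n(|S(V)|^+-\eta_n)}$, so (\ref{LH2}) gives $\Lambda\ge2^{n(\mathcal E^{i,j}_{LH}-\eta_n)}$. By Markov's inequality,
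\[
Err_d(i,j)\le L_n2^{-n(\mathcal E^{i,j}_{LH}-\eta_n)}\le2^{-n(\mathcal E^{i,j}_{LH}-\delta_n)}.
\]

\emph{Part (ii).} Under $P$ we have $\I(X\wedge Y|U)=0$, so the information quantities in (\ref{margins}) equal the three bounds in (\ref{pentagon}). A rate pair that is not in the interior of its pentagon therefore has $S(P)\le0$.

Suppose that the output is not ``collision''. Then some message has score above $\eta_n$. If it is a competitor, $G>2^{n\eta_n}\ge2^{n\gamma_n}$. If it is $\vm$, then
\[
\omega(\|V-P\|)\ge S(V)-S(P)>\eta_n>\omega\big(\sqrt{2\gamma_n}\big).
\]
As $\omega$ is nondecreasing, $\|V-P\|>\sqrt{2\gamma_n}$, and (\ref{pinsker}) gives $\DD(V\|P)>\gamma_n$. In both cases $\Lambda\ge2^{n\gamma_n}$. By Markov's inequality,
\[
Err_c(i,j)\le L_n2^{-n\gamma_n}=\tfrac1n<\gamma_n\le\delta_n .
\]
This completes the proof.
\end{IEEEproof}

The remarks below are not needed for the theorem. The first two show that the new proof also retains two features of the construction in \cite{FK}.

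\begin{Rem}
The decoder of \cite{FK} looks for a unique maximizer of the third margin, and accepts it if all three of its margins exceed the threshold. Our argument covers this decoder too. The proof of Lemma \ref{lem} actually bounds the larger weight $G^*$ in which each competitor carries, instead of its score, the margin used for it in that proof. Suppose that the third margin of a competitor is at least that of $\vm$. If the two share $(j,b)$, subtracting $\I(\vy^j_b\wedge\vz|\vu)-R_2^j$ from both sides shows, by (\ref{multi}), that the first margins compare in the same way. If they share $(i,a)$, the second margins do. Hence $G^*\ge1+2^{ns(\vm,\vz)}$ in all three cases, and both parts go through with $G^*$ in place of $G$.
\end{Rem}

\begin{Rem}
The library pair can be made independent of the output alphabet as well. Let $\Phi_q$ and $L_{n,q}$ be the values of $\sum_{i,j}\Phi^{i,j}$ and $L_n$ for $\iZ=[q]$. The sum $\sum_{q\ge1}2^{-q}\Phi_q/L_{n,q}$ has expectation at most $1$, so it is at most $1$ for some library pair. This pair satisfies Lemma \ref{lem} for every finite $\iZ$, with $2^{|\iZ|}L_n$ in place of $L_n$.
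\end{Rem}

\begin{Rem}
The continuity bound for entropy \cite[Lemma 2.7]{CK} gives $\omega(t)=O(t\log\frac1t)$ as $t\to0$. For libraries of polynomial size, the proof thus yields $\delta_n=O(n^{-1/2}\log^{3/2}n)$, with collision detection failing with probability at most $1/n$.
\end{Rem}

\section{Conclusions}

The random access theorem of \cite{FK} has been derived, with deterministic libraries and a universal decoder, from one expectation bound and two applications of Markov's inequality. Only textbook facts about types, continuity of entropy and Pinsker's inequality were used. The source-channel coding theorems of \cite{FK} rely on Theorem \ref{thm} through its statement alone, so they too can now be proved without a packing lemma.

\begin{thebibliography}{99}

\bibitem{Cs}
I. Csisz\'ar, ``Joint source-channel error exponent,'' \emph{Probl. Control Inf. Theory}, vol. 9, no. 5, 1980.

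\bibitem{CK}
I. Csisz\'ar, J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed., Cambridge University Press, 2011.

\bibitem{EF1}
N. Elkayam, M. Feder, ``Universal decoding via the pairwise error probability,'' arXiv:2609.27887, 2026.

\bibitem{EF2}
N. Elkayam, M. Feder, ``One-shot information theory via the pairwise error probability: lossy, joint source--channel, erasure, and multiuser coding,'' arXiv:2608.15169, 2026.

\bibitem{FK}
L. Farkas, T. K\'oi, ``Random access and source-channel coding error exponents for multiple access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015; arXiv:1301.6412.

\bibitem{FL}
M. Feder, A. Lapidoth, ``Universal decoding for channels with memory,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, pp. 1726--1745, 1998.

\bibitem{LH}
Y. Liu, B. L. Hughes, ``A new universal random coding bound for the multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, pp. 376--386, 1996.

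\bibitem{LF}
Y. Lomnitz, M. Feder, ``Communication over individual channels -- a general framework,'' arXiv:1203.1406, 2012.

\bibitem{LE}
J. Luo, A. Ephremides, ``A new approach to random access: reliable communication and reliable collision detection,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, pp. 989--1002, 2012.

\bibitem{Me}
N. Merhav, ``Universal decoding for arbitrary channels relative to a given class of decoding metrics,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013; arXiv:1210.6764.

\bibitem{NAP}
A. Nazari, A. Anastasopoulos, S. S. Pradhan, ``Error exponent for multiple-access channels: lower bounds,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014; arXiv:1010.1303.

\bibitem{Sh}
Yu. M. Shtarkov, ``Universal sequential coding of single messages,'' \emph{Probl. Inf. Transm.}, vol. 23, no. 3, 1987.

\bibitem{WL}
Z. Wang, J. Luo, ``Error performance of channel coding in random-access communication,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, pp. 3961--3974, 2012.

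\end{thebibliography}
\end{document}
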